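\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\OK}{\mathscr O_K}
\newcommand{\PK}{\mathscr P_K}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\bbb}{\mathfrak b}
\newcommand{\mmm}{\mathfrak m}
\newcommand{\ppp}{\mathfrak p}
\newcommand{\Nm}{\mathrm N}
\newcommand{\bs}{\backslash}
\newcommand{\SL}{\operatorname{SL}_2}
\newcommand{\autom}{\operatorname{SU}_f(\OK)}
\newcommand{\card}{\operatorname{Card}}
\newcommand{\covol}{\operatorname{Covol}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\Re}{\operatorname{Re}}
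\renewcommand{\Im}{\operatorname{Im}}

\title{On an elementary count of the representations by\\
indefinite binary Hermitian forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using equidistribution in hyperbolic $3$-orbifolds, Parkkonen and Paulin
found the asymptotic number of inequivalent proper representations of the
integers in $[-s,s]$ by an integral indefinite binary Hermitian form. We
derive their formula from M\"obius inversion, one integral and the spacing
of fractions. The same proof handles congruence conditions, and one more
lemma extends it to all finite index subgroups of the Bianchi groups.
\end{abstract}

\section{Introduction}

The arithmetic of binary Hermitian forms goes back to Hermite, Bianchi and
Humbert; an account is given in \cite[Chap.~9]{EGM}. An indefinite integral
form has infinitely many automorphs, so that its representations of integers
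have to be counted modulo this group. Parkkonen and Paulin \cite{PP1}
determined the growth of this count, summed over the integers of absolute
value at most $s$. This note gives a short and direct proof of their theorem.

In \cite{PP1}, a representation is seen as a common perpendicular between a
totally geodesic surface and a cusp neighbourhood in a Bianchi orbifold.
These arcs are counted by the equidistribution theorem of \cite{PP2}, which
rests on the work of Eskin and McMullen \cite{EM}, and hence on mixing. The
constant is then assembled from Humbert's formula for the volume of the
orbifold, the volume of the cusp, and a comparison of double cosets. The
later treatment in \cite{PP3} also counts common perpendiculars, and obtains
a power saving error term from exponential mixing. These are the only proofs
known to us. We use none of the ingredients just listed, and we do not
pursue error terms.

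Throughout, $\OK$, $D_K$ and $\zeta_K$ denote the ring of integers, the
discriminant and the zeta function of an imaginary quadratic field $K$, and
$\PK$ is the set of pairs $(u,v)\in\OK\times\OK$ with $u\OK+v\OK=\OK$. We
consider a form
$$
f(u,v)=a|u|^2+2\Re(b\,u\bar v)+c|v|^2\,,\qquad a,c\in\ZZ,\ \ b\in\OK\,,
$$
whose discriminant $\Delta=|b|^2-ac$ is positive. Its group of automorphs is
$\autom=\{g\in\SL(\OK):f\circ g=f\}$, and the function to be estimated is
$$
\psi_f(s)=\card\ \autom\bs\{x\in\PK\;:\;|f(x)|\le s\}\,.
$$
A finite index subgroup $\Lambda$ of $\autom$ is conjugate in $\SL(\CC)$ to a
lattice of $\SL(\RR)$. We write $\covol(\Lambda)$ for the area of the
corresponding quotient of the hyperbolic plane of curvature $-1$.

\begin{theo}[Parkkonen--Paulin {\cite[Theo.~1]{PP1}}]\label{theo:main}
The function $\psi_f$ takes finite values, and
$$
\lim_{s\to+\infty}\frac{\psi_f(s)}{s^2}=
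\frac{\pi\,\covol(\autom)}{2\,|D_K|\,\zeta_K(2)\,\Delta}\,.
$$
\end{theo}

We count the points of $\PK$ in the dilates of a fundamental domain for
$\autom$ in $\{x\in\CC^2:0<|f(x)|\le1\}$. The constant appears as the product
$$
\frac{4}{|D_K|\,\zeta_K(2)}\ \times\ \frac{\pi\,\covol(\autom)}{8\,\Delta}
$$
of the density of $\PK$ and the volume of this domain. This is the method of
Gauss and Dirichlet for the class number formula \cite[Chap.~5]{BS}, which
Hey and Eichler carried over to quaternion algebras (see
\cite[Chap.~39]{Voi}). It requires a bounded domain, and ours is unbounded as
soon as $\autom$ has cusps. The point of this note is that the familiar
inequality $|\frac uv-\frac{u'}{v'}|\ge\frac1{|vv'|}$ between distinct
fractions removes this obstacle. It says that the pairs with $0<f\le s$
define a $\frac1s$-separated subset of the hyperbolic plane. A part of the
quotient surface with small area can therefore carry only a small part of
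the count.

Theorem \ref{theo:main} and its version with congruences (Corollary
\ref{coro:congruence}) are thus obtained with no ergodic theory. For the
extension to an arbitrary finite index subgroup of $\SL(\OK)$ (Theorem
\ref{theo:general}), which need not be a congruence subgroup, we also need
the density of one of its orbits in $\PK$. No novelty is claimed for this
step (Lemma \ref{lemm:orbit}). It borrows the weak limit argument of
Mirzakhani \cite{Mir} (see also \cite{Vee,Riv}, and \cite{Ara} for primitive
vectors in $\ZZ^2$), together with a case of Moore's ergodicity theorem
\cite{Moo}, whose standard short proof (compare \cite[\S 2.4]{Zim}) we include.

\section{Counting representations by packing discs}

Let $\Gamma=\SL(\OK)$, which is transitive on $\PK$ by B\'ezout's identity.
For a subgroup $H$ of $\Gamma$, let $H_x$ be the stabilizer of a vector $x$,
and put $\iota_H=2/\card(H\cap\{\pm\id\})$. We begin with the facts that will
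be needed.

Two proportional elements of $\PK$ differ by a unit of $\OK$, and a nonzero
element of $\OK$ has modulus at least $1$. Hence
\begin{itemize}
\item[(a)] a complex line through $0$ contains at most $6$ elements of $\PK$;
\item[(b)] $|\det(x,x')|\ge1$ if $x,x'\in\PK$ are not proportional.
\end{itemize}

Since $f$ has signature $(1,1)$, there is a basis of $\CC^2$ in which the
vector $x$ with coordinates $(p,q)$ satisfies
$f(x)=2\sqrt\Delta\,\Im(p\bar q)$. The right hand side has discriminant
$\Delta$, so the determinant of this basis has modulus $1$. Multiplying the
basis by a scalar of modulus $1$, we make this determinant equal to $1$.
Determinants and the Lebesgue measure $\Leb$ of $\CC^2$ may then be computed
in the coordinates $(p,q)$. The matrices of determinant $1$ preserving
$\Im(p\bar q)$ are the real ones, so in these coordinates $\autom$ is a
discrete subgroup of $\SL(\RR)$. If $f(x)>0$, then $z(x)=p/q$ lies in the
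upper halfplane $\HH$, and
\begin{equation}\label{eq:normal}
f(x)=2\sqrt\Delta\;|q|^2\,\Im z(x)\,.
\end{equation}
The map $x\mapsto z(x)$ is $\SL(\RR)$-equivariant. The action of $\SL(\RR)$ on
$\{f>0\}$ is free, since a real matrix fixing $(p,q)$ also fixes the
independent vector $(\bar p,\bar q)$.

We take the following classical results for granted. The group $\autom$ has
finite covolume in $\SL(\RR)$, as the statement of Theorem \ref{theo:main}
presupposes, and $\Gamma$ has finite covolume in $\SL(\CC)$, which is used
only in Lemma \ref{lemm:orbit}; see \cite{BH}. If a point $o\in\HH$ has
trivial stabilizer in a Fuchsian group, then the Dirichlet polygon
$\{z:d(z,o)\le d(\gamma z,o)\text{ for all }\gamma\}$ is closed and convex, it
meets every orbit, and its interior is disjoint from its translates by
nontrivial elements. A Fuchsian group of finite covolume has finitely many
orbits of parabolic fixed points. For these two facts, see
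\cite[Chap.~9, 10]{Bea}.

\bigskip
Here is the general statement, which contains Theorem \ref{theo:main} as the
case $G=\Gamma$.

\begin{theo}[Parkkonen--Paulin {\cite[Theo.~3]{PP1}}]\label{theo:general}
For every finite index subgroup $G$ of $\Gamma$ and every $x_0\in\PK$, the
number $\psi(s)$ of orbits of $\autom\cap G$ in $\{x\in Gx_0:|f(x)|\le s\}$ is
finite, and
$$
\lim_{s\to+\infty}\frac{\psi(s)}{s^2}=
\frac{\pi\,\iota_G\,[\Gamma_{x_0}:G_{x_0}]\,\covol(\autom\cap G)}
{2\,|D_K|\,\zeta_K(2)\,\Delta\,[\Gamma:G]}\,.
$$
\end{theo}

In \cite{PP1}, one has $x_0=(1,0)$, and $[\Gamma_{x_0}:G_{x_0}]$ is written as
$[\Gamma_\infty:G_{x_0}]/\omega_K$, where $\Gamma_\infty$ is the upper
triangular subgroup of $\Gamma$ and $\omega_K=[\Gamma_\infty:\Gamma_{x_0}]$ is
the number of units of $\OK$.

Call a {\it Jordan set} a bounded set whose boundary has measure zero. We say
that a subset $X$ of $\CC^2$ has {\it density} $\delta$ if, for every Jordan
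set $B\subset\CC^2$,
$$
\lim_{t\to+\infty}t^{-4}\card(X\cap tB)=\delta\,\Leb(B)\,.
$$
By Riemann sums, any translate of a $\ZZ$-lattice of covolume $V$ has density
$1/V$. We first recall the classical computation of the density of $\PK$, and
then show how a density yields a count of orbits.

\begin{lemm}\label{lemm:coprime}
The set $\PK$ has density $\delta_K=\dfrac4{|D_K|\,\zeta_K(2)}$.
\end{lemm}

\begin{proof}
Let $B$ be a Jordan set, contained in the ball of radius $R$ about $0$. For a
nonzero ideal $\bbb$ of $\OK$, let $n_t(\bbb)$ be the number of nonzero points
of $\bbb\times\bbb$ in $tB$. With $\mu$ the M\"obius function on ideals, we have
$$
\card(\PK\cap tB)=\sum_\bbb\mu(\bbb)\,n_t(\bbb)\,.
$$
The lattice $\bbb\times\bbb$ has covolume $\frac14|D_K|\Nm(\bbb)^2$, so
$t^{-4}n_t(\bbb)$ tends to $\frac{4\Leb(B)}{|D_K|\Nm(\bbb)^2}$. Its points are
at least $\rho=\sqrt{\Nm(\bbb)}$ apart. Hence $n_t(\bbb)=0$ if $tR<\rho$, and
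$n_t(\bbb)\le(1+2tR/\rho)^4$ otherwise. In both cases
$t^{-4}n_t(\bbb)\le(3R)^4\,\Nm(\bbb)^{-2}$. The lemma follows by dominated
convergence, as $\sum_\bbb\mu(\bbb)\Nm(\bbb)^{-2}=1/\zeta_K(2)$.
\end{proof}

\begin{prop}\label{prop:count}
Let $\Lambda$ be a finite index subgroup of $\autom$, and let $X$ be a
$\Lambda$-invariant subset of $\PK$ with density $\delta$. Then the number
$\psi(s)$ of orbits of $\Lambda$ in $\{x\in X:|f(x)|\le s\}$ is finite, and
$$
\lim_{s\to+\infty}\frac{\psi(s)}{s^2}=
\delta\;\frac{\pi\,\iota_\Lambda\,\covol(\Lambda)}{8\,\Delta}\,.
$$
\end{prop}

\begin{proof}
Let $M=\Lambda\bs\HH$, and let $P$ be a Dirichlet polygon for the image of
$\Lambda$ in $\operatorname{PSL}_2(\RR)$, with centre $o$. Let $P_r$ be the
compact convex set $\{z\in P:d(z,o)\le r\}$. Its image $M_r$ in $M$ is the
closed ball of radius $r$ about the image of $o$, and
$\area(M_r)=\area(P_r)$. For $r,s\ge1$, let $X_s=\{x\in X:0<f(x)\le s\}$ and write
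$$
\card\ \Lambda\bs X_s=I_r(s)+J_r(s)\,,
$$
where $I_r(s)$ counts the orbits $\Lambda x$ such that $z(x)$ projects into
$M_r$, and $J_r(s)$ counts the others.

\medskip\noindent{\it The compact part.}
Let $E$ be $P_r$ or its interior, and let
$$
B_E=\{x\in\CC^2\;:\;0<f(x)\le1,\ z(x)\in E\}\,.
$$
This is a Jordan set: it is bounded by Equation \eqref{eq:normal}, and its
boundary lies in $\{0\}\cup\{f=1\}\cup z^{-1}(\partial E)$. The map
$(z,q)\mapsto(zq,q)$ has real Jacobian $|q|^2$, and the integral of $|q|^2$
over the disc $\{|q|^2\le T\}$ is $\frac\pi2T^2$. Writing $z=\xi+i\eta$, we get
$$
\Leb(B_E)=\int_E\frac\pi2\Big(\frac1{2\sqrt\Delta\,\eta}\Big)^2d\xi\,d\eta
=\frac\pi{8\Delta}\area(M_r)\,.
$$
Now $X\cap\sqrt s\,B_E=\{x\in X_s:z(x)\in E\}$ is contained in the union of
the orbits counted by $I_r(s)$. Each of these orbits meets it in at least
$2/\iota_\Lambda$ points if $E=P_r$, and in at most $2/\iota_\Lambda$ points if
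$E$ is the interior of $P_r$. Since $X$ has density $\delta$, we conclude that
\begin{equation}\label{eq:compact}
\lim_{s\to+\infty}\frac{I_r(s)}{s^2}=
\delta\;\frac{\pi\,\iota_\Lambda}{16\,\Delta}\,\area(M_r)\,.
\end{equation}

\medskip\noindent{\it The remaining part.}
Let $x,x'\in X_s$ be such that $z=z(x)$ and $z'=z(x')$ are distinct. By the
formula for the hyperbolic distance, Equation \eqref{eq:normal} and (b),
$$
\sinh\frac{d(z,z')}2=\frac{|z-z'|}{2\sqrt{\Im z\,\Im z'}}
=\frac{\sqrt\Delta\;|\det(x,x')|}{\sqrt{f(x)f(x')}}
\ \ge\ \frac1s\ \ge\ \sinh\frac1{2s}\,.
$$
The open discs of radius $\frac1{2s}$ centred at the points of the
$\Lambda$-invariant set $z(X_s)$ are therefore pairwise disjoint. So discs with
inequivalent centres have disjoint images in $M$, and the image of a disc is
its quotient by the stabilizer in $\Lambda$ of its centre $z$. By (a), at most
$6$ elements of $X_s$ lie above $z$. The stabilizer permutes them freely, so
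it has order at most $6$, and the image of the disc has area at least
$\frac16\cdot\frac\pi{4s^2}\ge\frac1{8s^2}$. If $z$ projects outside $M_r$, then
this image avoids $M_{r-1}$. As at most $6$ orbits in $X_s$ lie above the orbit
of $z$, comparing areas gives
\begin{equation}\label{eq:tail}
J_r(s)\le48\,s^2\,\area(M-M_{r-1})\,.
\end{equation}
The area of $M$ is finite. Letting $s$ and then $r$ tend to $+\infty$ in
Equations \eqref{eq:compact} and \eqref{eq:tail}, we see that
$s^{-2}\card\ \Lambda\bs X_s$ tends to half of the announced limit. The vectors
with $-s\le f(x)<0$ give the other half, by the same argument in the lower
halfplane, which complex conjugation identifies equivariantly with $\HH$.

\medskip\noindent{\it The representations of zero.}
It remains to see that the elements $x$ of $X$ with $f(x)=0$ form finitely many
orbits. Let $h$ be the sesquilinear form, linear in its first variable, such
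that $h(y,y)=f(y)$. It is nondegenerate, and it has values in $\OK$ on integral
vectors. Since $h(x,x)=0$ and $\sqrt{D_K}\in\OK$ is purely imaginary, the map
$$
y\mapsto y+\sqrt{D_K}\;h(y,x)\,x
$$
is a nontrivial unipotent element of $\autom$ fixing $x$. Some positive power
of it lies in $\Lambda$, so the line $\CC x$ is a parabolic fixed point of
$\Lambda$. These points form finitely many orbits, and (a) concludes the proof.
\end{proof}

Taking $\Lambda=\autom$ and $X=\PK$, so that $\iota_\Lambda=1$ and
$\delta=\delta_K$, proves Theorem \ref{theo:main}. Taking
$\Lambda=\autom\cap G$ and $X=Gx_0$, so that $\iota_\Lambda=\iota_G$, reduces
Theorem \ref{theo:general} to the next lemma. From now on, we use the standard
coordinates of $\CC^2$.

\begin{lemm}\label{lemm:orbit}
For every finite index subgroup $G$ of $\Gamma$ and every $x_0\in\PK$, the orbit
$Gx_0$ has density $\dfrac{[\Gamma_{x_0}:G_{x_0}]}{[\Gamma:G]}\,\delta_K$.
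\end{lemm}

\begin{proof}
Let $L\subset G$ be a normal subgroup of finite index in $\Gamma$. We first check
that an $L$-invariant element $\phi$ of $\mathrm L^\infty(\CC^2)$ is constant. Let
$e=(1,0)$, and let $U$ be its stabilizer in $\SL(\CC)$, which consists of the
shears $(u,v)\mapsto(u+\lambda v,v)$. Since $L$ has finite covolume, the function
$\Phi:g\mapsto\phi(ge)$ belongs to $\mathrm L^2(L\bs\SL(\CC))$. The group
$\SL(\CC)$ acts on this space by right translations, unitarily and continuously,
and $U$ fixes $\Phi$. Hence
$$
\theta(ge)=\|g\cdot\Phi-\Phi\|
$$
defines a continuous function $\theta$ on $\CC^2-\{0\}=\SL(\CC)/U$, which vanishes
at $e$ and is invariant under every matrix fixing $\Phi$. Invariance under $U$
gives $\theta(u,v)=\theta(1,v)$ for $v\ne0$. Letting $v\to0$, we get
$\theta(u,0)=0$ for all $u\neq0$, that is, the diagonal matrices fix $\Phi$. So for
$v,\tau\ne0$, we have $\theta(u,v)=\theta(u/\tau,\tau v)=\theta(1,\tau v)$, which
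tends to $0$ with $\tau$. Thus $\theta=0$, and $\Phi$ and $\phi$ are constant.

Let $X_1,\dots,X_m$ be the orbits of $L$ in $\PK$, which $\Gamma$ permutes
transitively. Consider the measures $\nu_{i,t}:B\mapsto t^{-4}\card(X_i\cap tB)$
on $\CC^2$. By Lemma \ref{lemm:coprime}, their sum over $i$ converges vaguely
(that is, on continuous functions with compact support) to $\delta_K\Leb$.
Hence every sequence of values of $t$ tending to $+\infty$ has a subsequence along
which $\nu_{1,t}$ converges vaguely to a measure $\nu\le\delta_K\Leb$. This measure
is $L$-invariant, so $\nu=\kappa\Leb$ for a constant $\kappa$, by the first
paragraph. If $X_i=\gamma X_1$ with $\gamma\in\Gamma$, then
$\nu_{i,t}=\gamma_*\nu_{1,t}$ also tends to $\kappa\Leb$ along this subsequence.
Summing over $i$ gives $\kappa=\delta_K/m$, independently of the subsequence.
Since vague convergence to $\kappa\Leb$ implies convergence on Jordan sets, each
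$X_i$ has density $\delta_K/m$.

Finally, $Gx_0$ is the union of $[G:LG_{x_0}]=[G:L]/[G_{x_0}:L_{x_0}]$ of the sets
$X_i$, and likewise $m=[\Gamma:L]/[\Gamma_{x_0}:L_{x_0}]$. The ratio of these two
numbers is $[\Gamma_{x_0}:G_{x_0}]/[\Gamma:G]$.
\end{proof}

This completes the proof of Theorem \ref{theo:general}.

\bigskip
We turn to congruence conditions, for which Lemma \ref{lemm:orbit} is not needed.
For a nonzero ideal $\aaa$ of $\OK$, let $\Gamma(\aaa)$ and $\Gamma_0(\aaa)$ consist
of the elements of $\Gamma$ whose reduction modulo $\aaa$ is, respectively, the
identity and upper triangular. Products over $\ppp\,|\,\aaa$ run over prime ideals.

\begin{coro}[compare {\cite[Coro.~6]{PP1}}]\label{coro:congruence}
Let $(G,X,k)$ be either of the triples
\begin{align*}
&\Big(\Gamma(\aaa),\ \ \{(u,v)\in\PK:u-1,v\in\aaa\},\ \
\Nm(\aaa)^2\prod_{\ppp|\aaa}\big(1-\Nm(\ppp)^{-2}\big)\Big)\,,\\
&\Big(\Gamma_0(\aaa),\ \ \{(u,v)\in\PK:v\in\aaa\},\ \
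\Nm(\aaa)\prod_{\ppp|\aaa}\big(1+\Nm(\ppp)^{-1}\big)\Big)\,,
\end{align*}
and let $\Lambda=\autom\cap G$. Then
$$
\lim_{s\to+\infty}\frac{\card\ \Lambda\bs\{x\in X:|f(x)|\le s\}}{s^2}=
\frac{\pi\,\iota_G\,\covol(\Lambda)}{2\,k\,|D_K|\,\zeta_K(2)\,\Delta}\,.
$$
\end{coro}

\begin{proof}
The set $X$ is $G$-invariant, so by Proposition \ref{prop:count} it suffices to show
that it has density $\delta_K/k$. Let $w\in\OK$ be invertible modulo $\aaa$. In the
proof of Lemma \ref{lemm:coprime}, keep only the points congruent to $(w,0)$ modulo
$\aaa$. There is no such point in $\bbb\times\bbb$ unless $\bbb$ is prime to $\aaa$,
and then they form a translate of $\aaa\bbb\times\aaa\bbb$. Hence the set of elements
of $\PK$ congruent to $(w,0)$ has density
$$
\frac4{|D_K|\,\Nm(\aaa)^2}\sum_{\bbb\,:\;\aaa+\bbb=\OK}\frac{\mu(\bbb)}{\Nm(\bbb)^2}
=\frac{\delta_K}{\Nm(\aaa)^2\prod_{\ppp|\aaa}(1-\Nm(\ppp)^{-2})}\,.
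$$
For the first triple, take $w=1$. For the second, sum over the
$\Nm(\aaa)\prod_{\ppp|\aaa}(1-\Nm(\ppp)^{-1})$ invertible classes $w$ modulo $\aaa$.
\end{proof}

\medskip\noindent{\bf Remark 1.}
Two misprints in the arXiv version of \cite{PP1} should be kept in mind when
comparing statements. The orbit written $G(0,1)$ before its Theorem 3 is $G(1,0)$,
as in the proof given there. The two products over $\ppp\,|\,\aaa$ are interchanged
in its Corollary 6. As a check, when $\aaa$ is prime, the condition $v\in\aaa$
selects one of the $\Nm(\aaa)+1$ points of the projective line over $\OK/\aaa$, in
agreement with the second value of $k$ above.

\medskip\noindent{\bf Remark 2.}
Parkkonen and Paulin have also considered the set $\mathscr P_\mmm$ of pairs
generating a given nonzero ideal $\mmm$ of $\OK$. It satisfies (a) and (b), and it is
one orbit of $\Gamma$ \cite[\S 7.2]{EGM}. Replacing $n_t(\bbb)$ by $n_t(\bbb\mmm)$ in
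the proof of Lemma \ref{lemm:coprime} shows that it has density
$\delta_K/\Nm(\mmm)^2$. The proofs above therefore give Theorems \ref{theo:main} and
\ref{theo:general} for $\mathscr P_\mmm$ in place of $\PK$, with the limits divided
by $\Nm(\mmm)^2$.

\end{document}
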